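\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\e{\mathbf{e}}
\def\bk{\mathbf{k}}
\def\p{\partial}
\def\ul{\mathrm{uloc}}
\def\dv{\operatorname{div}_5}

\begin{document}

\title{The Sharp Lebesgue Class for Backward Uniqueness of the Forced Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that backward uniqueness holds for mild solutions of the forced 3D Navier--Stokes equations in $L^r_tL^q_x$ if and only if $q=\infty$ and $r\ge2$. The positive part needs no decay and no bound on the vorticity, and comes with a H\"older stability estimate. It extends a theorem of Lei, Yang and Yuan. For the negative part we construct two Leray--Hopf solutions, driven by one force in $L^2_t\dot H^{-1}_x$, which are smooth and distinct for $t<T$ and agree at $t=T$. Both are continuous on $[0,T]$ with values in every $L^q(\R^3)$, $2\le q<\infty$. The construction relies on the non-locality of the pressure.
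\end{abstract}

\section{Introduction}

This paper concerns the forced Navier--Stokes equations in $\R^n\times[0,T]$,
\begin{equation}\label{ns}
\begin{cases}
\p_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=\nabla\cdot F,\\
\nabla\cdot u=0.
\end{cases}
\end{equation}
Solutions are understood in the mild sense of Section \ref{pre} and need not decay. A class of solutions has the backward uniqueness (BU) property if any two of its members with the same force and the same value at time $T$ are equal. Lei, Yang and Yuan \cite{LYY} established (BU) for $n=3$ in the class of bounded mild solutions with bounded vorticity. Our aim is to find all the Lebesgue classes in which it holds.

\subsection{Background}

For solutions of finite energy, (BU) is usually obtained from the Hilbert space methods of Lions--Malgrange \cite{LM}, Agmon--Nirenberg \cite{AN} and Bardos--Tartar \cite{BT}. See also \cite{Gh,Ku} for refinements. Without decay the pressure is an obstacle, since singular integrals are unbounded for the usual Carleman weights. When $F=0$ one can avoid it: Dong and Zhang \cite{DZ} proved that bounded mild solutions are analytic in time, which implies (BU). For general forces, \cite{LYY} introduced polynomial weights and used the divergence form of the nonlinearity. We know of no later improvement of that result.

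Forward in time, uniqueness holds in the Ladyzhenskaya--Prodi--Serrin classes $L^r_tL^q_x$, $2/r+3/q\le1$, $q>3$, and it can fail for general forced Leray--Hopf solutions \cite{ABC}. For $F=0$, solutions in these classes are bounded at positive times, and \cite{LYY} deduces (BU) for them. Scalar parabolic equations also have strong unique continuation with unbounded drifts: Koch and Tataru \cite{KT} allow drifts in $L^{n+2}_{t,x}$ with a dyadic summability condition. This suggests the following question.
\begin{center}
(Q) Does (BU) hold for \eqref{ns} in the Ladyzhenskaya--Prodi--Serrin classes?
\end{center}

Known examples of very fast parabolic decay move a solution to higher and higher frequencies. Miller \cite{Mi} obtained extinction in finite time with rough leading coefficients. The construction closest to ours is due to Rowan \cite{Ro}. He obtained double exponential decay of a passive scalar on $\mathbb T^2$ with a bounded incompressible drift, and used the drift as a control to remove errors. See also Kukavica--Xu \cite{KX} for sharp decay rates with bounded drifts. Rowan transfers mass between single Fourier modes by drifts spread over the whole torus. To answer (Q) negatively we need a drift that is concentrated in space.

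\subsection{Main Result}

Our first theorem removes the vorticity assumption of \cite{LYY} and replaces boundedness by a condition at the critical scaling.

\begin{theorem}\label{main1}
For each $n\ge2$ there is $C_n>0$ with the following property. Let $u_1,u_2$ be mild solutions of \eqref{ns} with the same force, and suppose that
\begin{equation}\label{cond}
\int_0^T\exp\Big(C_n\int_0^t\|(u_1+u_2)(\tau)\|_{L^\infty}^2\,d\tau\Big)dt<\infty .
\end{equation}
If $u_1(T)=u_2(T)$, then $(u_1,\nabla p_1)=(u_2,\nabla p_2)$ on $[0,T]$. If $u_1+u_2\in L^2_tL^\infty_x$, then for arbitrary final data $w=u_1-u_2$ satisfies
\begin{equation}\label{holder}
\|w(t)\|_{L^2_\ul}\le C\|w(0)\|_{L^2_\ul}^{1-\theta}\|w(T)\|_{L^2_\ul}^{\theta},\qquad 0<t<T,
\end{equation}
whenever the norms on the right are finite. Here $C$ and $\theta\in(0,1)$ depend only on $n,t,T$ and $\|u_1+u_2\|_{L^2_tL^\infty_x}$.
\end{theorem}

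\begin{remark}\label{typeI}
Condition \eqref{cond} holds if $u_1,u_2\in L^2_tL^\infty_x$. It also holds if $\|(u_1+u_2)(t)\|_{L^\infty}\le\kappa(T-t)^{-1/2}$ with $C_n\kappa^2<1$.
\end{remark}

The second theorem is the principal result. It shows that the answer to (Q) is no, even in subcritical classes.

\begin{theorem}\label{main2}
Let $n=3$ and $T>0$. There are a tensor $F$, belonging to $L^r(0,T;L^2(\R^3))$ for all $r<4$, and two mild solutions $u_1,u_2$ of \eqref{ns} with this $F$, such that:
\begin{enumerate}
\item[(i)] $u_1,u_2,F\in C^\infty([0,T);H^k(\R^3))$ for every $k$;
\item[(ii)] $u_1,u_2\in C([0,T];L^q(\R^3))\cap L^r(0,T;H^1(\R^3))$ for all $2\le q<\infty$ and $r<4$, and both satisfy the energy equality on $[0,T]$;
\item[(iii)] $\|u_i(t)\|_{L^\infty}\le C(T-t)^{-1/2}\log^3\frac{2T}{T-t}$;
\item[(iv)] $u_1(t)\ne u_2(t)$ for every $t<T$, but $u_1(T)=u_2(T)$.
\end{enumerate}
\end{theorem}

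\begin{remark}
By Serrin's uniqueness theorem (see \cite[Chapter V]{So}), each $u_i$ is the only Leray--Hopf solution with its initial data and force. By Remark \ref{typeI}, the rate in (iii) is optimal up to the logarithm. The force is singular at $t=T$, and we make no claim about (BU) for unforced Leray--Hopf solutions.
\end{remark}

Granting the two theorems, we obtain the classification announced above.

\begin{corollary}
Let $1\le r\le\infty$ and $2\le q\le\infty$. The class of mild solutions of \eqref{ns} in $L^r(0,T;L^q(\R^3))$ has the (BU) property if and only if $q=\infty$ and $r\ge2$. The same is true with $L^q_\ul$ in place of $L^q$.
\end{corollary}

\begin{proof}
If $q=\infty$ and $r\ge2$, apply Theorem \ref{main1}. In all other cases the class contains the solutions of Theorem \ref{main2}, by (ii) or (iii).
\end{proof}

\subsection{Main Ingredients}

The difference $w=u_1-u_2$ solves a linear Stokes system whose only coefficient is the mean $b=(u_1+u_2)/2$. There are three difficulties.

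\noindent\textit{(a) No derivative of $b$ is available.} We measure $w$ in a weighted $H^{-1}$ norm. The polynomial weight and the splitting of the kernel follow \cite{LYY}. Theorem \ref{main1} then reduces to the classical Dirichlet quotient argument \cite{AN,BT}.

\noindent\textit{(b) Concentration of the drift.} For Theorem \ref{main2} we first build an approximate solution. It is a swirling wave packet in a thin tube. A strain sends its frequency $\lambda(t)$ to infinity in finite time, and a parabolic shear keeps it from spreading. The drift is needed only in the tube, so it is small in every $L^q$ with $q<\infty$. The relative error is $\lambda^{1-J}$, with $J$ as large as we wish. This is a time-dependent version of the pseudomodes of non-self-adjoint operators \cite{Da}.

\noindent\textit{(c) Instability of the packet.} Any error at lower frequencies decays more slowly than the packet and would soon dominate it. We remove such errors by short, weak pulses added to $b$. A pulse acts by multiplying the solution, so it seems powerless outside the tubes. However, a pulse inside a tube creates through the pressure a potential flow in all of $\R^3$, and a second pulse can act on that flow. The resulting commutators approximate any stress at a cost polynomial in $\lambda$, which the accuracy in (b) can pay for.

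Generating commutators by oscillating inputs is standard in control theory \cite{Co}. Writing the error as the divergence of a symmetric tensor, and cancelling it by fast waves, is borrowed from convex integration \cite{DS,IO}.

\subsection{Structure of the Paper}

Section \ref{pre} defines mild solutions and reduces both theorems to a linear equation. Section \ref{wt} contains the weighted estimates. Sections \ref{app} and \ref{com} carry out (b) and the algebraic part of (c). The theorems are proved in Section \ref{pf}.

\noindent\textit{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $\|\cdot\|=\|\cdot\|_2$, and $\|g\|_{L^q_\ul}=\sup_x\|g\|_{L^q(B_1(x))}$. Also $\langle x\rangle=(1+|x|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $\|g\|_{H^k}=\|\Lambda^kg\|$. The space of real symmetric trace-free matrices is $\bS$, and
\[
v\odot v'=v\otimes v'+v'\otimes v-\tfrac2n(v\cdot v')\,\mathrm{Id}.
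\]
Constants in $\lesssim$ and $\approx$ never depend on time.

\section{Preliminary}\label{pre}

Let $\P=\mathrm{Id}+\nabla(-\Delta)^{-1}\nabla\cdot$ be the Leray projector, and put $\cD R=\P\nabla\cdot R$. For a Schwartz field $\varphi$ one has $|\nabla\P\varphi|\lesssim\langle x\rangle^{-n-1}$. Hence $\cD R$ is defined by duality, as a tempered distribution, whenever $\langle x\rangle^{-n-1}R\in L^1$. Note that $\cD(\phi\,\mathrm{Id})=0$ for scalar $\phi$.

\begin{definition}
Let $F\in L^1(0,T;L^1_\ul)$. A divergence-free field $u\in L^2(0,T;L^2_\ul)\cap C([0,T];\mathcal S')$ is a mild solution of \eqref{ns} if
\[
u(t)=e^{t\Delta}u(0)+\int_0^te^{(t-\tau)\Delta}\cD(F-u\otimes u)(\tau)\,d\tau,\qquad0\le t\le T.
\]
Its pressure is given by $\nabla p=\nabla\cdot(F-u\otimes u)-\cD(F-u\otimes u)$.
\end{definition}

If $u_1,u_2$ have the same force, then $w=u_1-u_2$ and $b=(u_1+u_2)/2$ satisfy
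\begin{equation}\label{lin}
\p_tw-\Delta w+\cD(b\odot w)=0 .
\end{equation}
The proof of Theorem \ref{main1} uses the equations only through \eqref{lin}, so the form of the force is irrelevant there.

Conversely, let $b,w$ be smooth, decaying, divergence-free fields that satisfy \eqref{lin}. Then $b+w/2$ and $b-w/2$ both solve \eqref{ns} with
\begin{equation}\label{force}
F=-\nabla(-\Delta)^{-1}\p_tb-\nabla b+b\otimes b+\tfrac14w\otimes w .
\end{equation}
This device goes back to Golovkin \cite{Go}.

\section{Weighted $L^2$ Estimates}\label{wt}

Let $\rho=\langle x\rangle^{-(n+1)/2}$. The following inequality is the basis of Theorem \ref{main1}.

\begin{proposition}\label{weight}
Let $w\in L^2(0,T;L^2_\ul)$ solve \eqref{lin}, with $b\in L^2(0,T';L^\infty)$ for all $T'<T$. Then $Y=\rho\Lambda^{-1}w$ satisfies, for almost every $t$,
\[
\|Y\|_{H^1}\approx\|\rho w\|,\qquad \|\p_tY+\Lambda^2Y\|\lesssim(1+\|b\|_\infty)\|Y\|_{H^1},
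\]
with constants depending only on $n$.
\end{proposition}

The proof rests on a multiplier lemma.

\begin{lemma}\label{mult}
Let $m$ be bounded and smooth on $\R^n\setminus\{0\}$. Suppose that, for some constant $m_0$ and all $\alpha$, $|\p^\alpha(m-m_0)(\xi)|\le C_\alpha|\xi|^{1-|\alpha|}$. Then $\|\rho\,m(D)g\|\lesssim\|\rho g\|$.
\end{lemma}

\begin{proof}
The Littlewood--Paley piece of $m-m_0$ at frequency $2^j$ has kernel $O(2^{j(n+1)}(1+2^j|x|)^{-n-2})$. Summing, the kernel $K$ of $m(D)$ is $O(|x|^{-n-1})$ away from the origin. Let $K_\infty=K1_{|x|>1}$, so that $|K_\infty|\lesssim\rho^2\in L^1$. By Cauchy--Schwarz and $\rho^2*\rho^2\lesssim\rho^2$,
\[
\int\rho^2|K_\infty*g|^2\lesssim\int\rho^2\,(\rho^2*|g|^2)\lesssim\int\rho^2|g|^2 .
\]
The distribution $K-K_\infty$ is supported in $\overline{B_1}$, and convolution with it is bounded on $L^2$. Decomposing $g$ into unit cubes shows that it is also bounded with the weight $\rho$.
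\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
Lemma \ref{mult} applies to $\Lambda^{-1}$, $\Lambda^{-1}\nabla$ and $\Lambda^{-1}\cD$. Put $y=\Lambda^{-1}w$. Since $|\nabla\rho|+|\Delta\rho|\lesssim\rho$, we have $\|Y\|_{H^1}\approx\|\rho y\|+\|\rho\nabla y\|\lesssim\|\rho w\|$. The reverse bound follows from $w=\Lambda^{-1}y-\Lambda^{-1}\nabla\cdot\nabla y$. Finally,
\[
\p_tY+\Lambda^2Y=Y-2\nabla\rho\cdot\nabla y-(\Delta\rho)y-\rho\Lambda^{-1}\cD(b\odot w),
\]
and the last term has norm $\lesssim\|b\|_\infty\|\rho w\|$.
\end{proof}

For Theorem \ref{main2} we need a growing weight. For $-1\le t<0$ let
\[
\omega(x,t)=e^{|t|\langle x\rangle}.
\]
Velocities decay only algebraically, so we apply this weight to a stress $R$ whose associated velocity is $\cD R$.

\begin{lemma}\label{energy}
Let $\p_tR-\Delta R-\mu(t)R+b\odot\cD R=H$, where $\mu\ge0$, $\omega b$ is bounded, and $R$ is smooth and has Gaussian decay together with its derivatives. Then
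\[
\frac d{dt}\|\omega R\|^2+\|\omega\nabla R\|^2+\|\langle x\rangle^{1/2}\omega R\|^2\le C\big(1+\mu+\|\omega b\|_\infty^2\big)\|\omega R\|^2+2\|\omega H\|\|\omega R\| .
\]
\end{lemma}

\begin{proof}
Multiply by $2\omega^2R$ and integrate. We have $\p_t\omega=-\langle x\rangle\omega$ and $|\nabla\omega|\le\omega$. Since $\P$ is bounded on $L^2$ and $\omega\ge1$, we also have $\|\omega\,b\odot\cD R\|\lesssim\|\omega b\|_\infty\|\omega\nabla R\|$. Young's inequality gives the claim.
\end{proof}

\section{Approximate Solutions}\label{app}

In this section and the next, $n=3$, the final time is $0$, and $t<0$ is close to $0$. Limits refer to $t\uparrow0$. Set
\[
s=\log\frac1{|t|},\qquad\delta=e^{s/2},\qquad\lambda=e^{s^2},\qquad\gamma=(\lambda\delta)^{1/2},\qquad\mu=\lambda^2+8\lambda\delta .
\]
Then $ds/dt=\delta^2$, and every fixed power of $s$ or $\delta$ is $\lambda^{o(1)}$. In particular
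\begin{equation}\label{slow}
\lambda(t')/\lambda(t)\to1\quad\text{uniformly for }|t'-t|\le1/\lambda(t).
\end{equation}

\begin{proposition}\label{packet}
Let $J\ge1$ be an integer and $0<r_0<1$. For $t$ near $0$ there are smooth real divergence-free fields $b,z$ and a smooth $\bS$-valued field $E$, all supported in $B_{r_0}$, such that
\begin{equation}\label{approx}
\p_tz-\Delta z-\mu z+\cD(b\odot z)=\cD E,\qquad\|E\|_\infty\lesssim\lambda^{1-J}.
\end{equation}
Moreover, for all $q<\infty$ and $k,l\ge0$,
\begin{gather}
\|b\|_\infty\lesssim s^3\delta,\qquad\|\nabla b\|\lesssim s^C\delta^{1/2},\qquad\|b\|_q+\|\p_tb\|_q\to0,\label{bsize}\\
\|\p_t^l\nabla^kb\|_\infty+\|\p_t^l\nabla^kz\|_\infty\lesssim\lambda^{1+k+2l},\label{poly}\\
z(\e_1/\gamma+X/\lambda,t)\to\cos(X_3)\,\e_2\quad\text{uniformly for }|X|\le1.\label{local}
\end{gather}
The implicit constants may depend on $J,r_0,k,l$.
\end{proposition}

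\begin{proof}
\textit{Step 1. Reduction to a scalar equation.} Write $x=(x',x_3)$, $r=|x'|$ and $x^\perp=(-x_2,x_1,0)$. For an axisymmetric field $V$ without swirl, put $\dv V=r^{-2}\nabla\cdot(r^2V)=\nabla\cdot V+2V^r/r$. For such $V$ and an axisymmetric function $G$, direct computation gives
\begin{equation}\label{div5}
\nabla\cdot(V\odot x^\perp)=(\dv V)\,x^\perp,\qquad\Delta(Gx^\perp)=(\dv\nabla G)\,x^\perp,\qquad\nabla\cdot(Gx^\perp)=0 .
\end{equation}
Take $z=Gx^\perp$, and $b$ axisymmetric without swirl. The left side of the equation in \eqref{approx} is then $(\cL G)x^\perp$, where
\[
\cL G=\p_tG-\mu G+\dv(Gb-\nabla G)=\Big(\p_t-\mu-\p_r^2-\frac3r\p_r-\p_3^2+b\cdot\nabla+\frac{2b^r}r\Big)G .
\]

\textit{Step 2. The drift.} Let $\xi=\gamma^2r^2$ and $\zeta=\delta x_3$. Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
\[
b=\nabla\times(\phi\,x^\perp),\qquad\phi=\delta\big(2\xi-4-(s+1)\zeta\big)\,\chi\Big(\frac{\xi+\zeta^2}{2s^3}\Big).
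\]
Then $b^r=-r\p_3\phi$ and $b^3=2\p_\xi(\xi\phi)$. The support of $b$ shrinks to the origin and has measure $\lesssim s^{9/2}\lambda^{-1}\delta^{-2}$. Also $|b|\lesssim s^3\delta$, $|\nabla b|\lesssim s^C\delta\gamma$ and $|\p_tb|\lesssim s^C\delta^3$. This proves \eqref{bsize}. In the region $\xi+\zeta^2\le2s^3$,
\[
b^r=(s+1)\delta^2r,\qquad b^3=\delta\big(8\xi-8-2(s+1)\zeta\big).
\]

\textit{Step 3. The packet.} Let $\varepsilon=\delta/\lambda$. We have $\p_t(\lambda x_3)=2s\lambda\delta\zeta$ and $\p_r^2+\frac3r\p_r=\lambda\delta(4\xi\p_\xi^2+8\p_\xi)$. Hence, in the same region and for $g=g(\xi,\zeta,s)$,
\[
\cL(\gamma e^{i\lambda x_3}g)=\lambda\delta\,\gamma e^{i\lambda x_3}(\cL_0+\varepsilon\cL_1)g,
\]
where
\begin{align*}
\cL_0&=-2i(\p_\zeta+\zeta)-4\xi\p_\xi^2-8\p_\xi+8i\xi-8(1+i),\\
\cL_1&=\p_s-\p_\zeta^2+(4s+\tfrac52)\xi\p_\xi+\big(8\xi-8-(2s+\tfrac32)\zeta\big)\p_\zeta+3s+\tfrac94 .
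\end{align*}
Let $g_0=\exp\big((1+i)(1-\xi)-\zeta^2/2\big)$. Then
\[
g_0^{-1}\cL_0(g_0P)=\big(-2i\p_\zeta+8(1+i)\xi\p_\xi-4\xi\p_\xi^2-8\p_\xi\big)P .
\]
This operator maps the polynomial ring $\mathbb C[\xi,\zeta,s]$ onto itself. Indeed, it sends $\xi^kQ(\zeta,s)$ to $\xi^k(8(1+i)k-2i\p_\zeta)Q$ plus terms of lower degree in $\xi$. The operator $8(1+i)k-2i\p_\zeta$ maps $\mathbb C[\zeta,s]$ onto itself for every $k\ge0$, so we may induct on $k$.

Since $\p_s\varepsilon=(\frac12-2s)\varepsilon$, the operator $\cL_1$ preserves $\varepsilon^jg_0\,\mathbb C[\xi,\zeta,s]$. Starting from $P_0=1$, we can therefore choose polynomials $P_j$ with
\[
\cL_0(g_0P_{j+1})=-\varepsilon^{-j}\cL_1(\varepsilon^jg_0P_j).
\]
For $g=g_0\sum_{j=0}^J\varepsilon^jP_j$, the function $(\cL_0+\varepsilon\cL_1)g$ is $\varepsilon^{J+1}g_0$ times a polynomial. Put
\[
G_1=\chi\Big(\frac{\xi+\zeta^2}{s^3}\Big)\operatorname{Re}\big(\gamma e^{i\lambda x_3}g\big).
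\]
Where the cutoff varies, $|g_0|\lesssim e^{-s^3/2}$, which is smaller than every power of $\lambda^{-1}$. Thus $\|\cL G_1\|_\infty\lesssim\lambda^{1/2-J+o(1)}\lesssim\lambda^{1-J}$.

\textit{Step 4. The error as a stress.} Let $Z=\{r<r_0/2,\ |x_3|<r_0/2\}$. Fix an axisymmetric $G_*\in C_c^\infty(Z)$ with $\int r^2G_*\,dx=1$, and set
\[
G=G_1-m(t)G_*,\qquad m(t)=\int r^2G_1\,dx .
\]
Each integration by parts in $x_3$ gains a factor $\varepsilon$. Hence $m$ and its derivatives are smaller than every power of $\lambda^{-1}$, and $f=\cL G$ satisfies $\|f\|_\infty\lesssim\lambda^{1-J}$. Since $\int r^2G\,dx=0$, the divergence form of $\cL$ gives $\int r^2f\,dx=0$.

Let $\bar f(x')=\int f\,dx_3$, and fix $\vartheta\in C_c^\infty(-r_0/2,r_0/2)$ with integral $1$. Define $V=(V',V^3)$ by
\[
V'=\vartheta(x_3)\,x'\int_0^1\bar f(\tau x')\tau^3\,d\tau,\qquad V^3=\int_{-\infty}^{x_3}\big(f(x',\tau)-\bar f(x')\vartheta(\tau)\big)d\tau .
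\]
Then $V$ is smooth and $\dv V=f$. It is supported in $Z$ because $\int_0^\infty\bar f\,r^3dr=0$. By \eqref{div5}, the fields $z=Gx^\perp$ and $E=V\odot x^\perp$ satisfy \eqref{approx}.

For $j\ge1$, the function $\varepsilon^jP_j$ and all its derivatives in $(\xi,\zeta,s)$ tend to zero uniformly on the support of $G_1$. Each derivative of $b$ or $z$ in $x$ costs at most a factor $\lambda$, and each derivative in $t$ at most $\lambda^2$. This gives \eqref{poly}. At $x=\e_1/\gamma+X/\lambda$ we have $\lambda x_3=X_3$, $\gamma x^\perp\to\e_2$, $\xi\to1$ and $\zeta\to0$. This gives \eqref{local}.
\end{proof}

\section{Commutators and the Pressure}\label{com}

We use finitely many copies of the packet, placed according to the next lemma. Let $\Gamma=1/(4\pi|x|)$. For $D=(\mathbf a,A)\in\R^3\times\bS$, let
\[
\Psi_D=\nabla^2(\mathbf a\cdot\nabla+A:\nabla^2)\Gamma .
\]
This function is real analytic on $\R^3\setminus\{0\}$ and takes values in $\bS$.

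\begin{lemma}\label{points}
There are $L\ge10$, $d\in\mathbb N$, distinct points $y_1,\dots,y_{j_0}\in B_1$ and rotations $O_1,\dots,O_{j_0}$ with the following property. With $Q_j=O_j\e_1\odot O_j\e_2$, for all $|x|\ge L$ and all $D$,
\[
|x|^{-d-5}|D|\lesssim\|\Psi_D(x-\cdot)\|_{C^1(B_2)}\lesssim\max_j|Q_j:\Psi_D(x-y_j)| .
\]
\end{lemma}

\begin{proof}
For $D\ne0$, the function
\[
4\pi(\mathbf a\cdot\nabla+A:\nabla^2)\Gamma=-\frac{\mathbf a\cdot x}{|x|^3}+\frac{3Ax\cdot x}{|x|^5}
\]
is nonzero and decays, so it is not affine. Hence $\Psi_D$ vanishes to infinite order at no point. By compactness there is $d\ge1$ with $\sum_{|\alpha|\le d}|\p^\alpha\Psi_D(\hat x)|\gtrsim|D|$ for all $|\hat x|=1$ and all $D$.

By homogeneity, $\Psi_D(x-y)=\Psi_{D'}\big((x-y)/|x|\big)$ with $D'=(|x|^{-4}\mathbf a,|x|^{-5}A)$. Let $\Pi$ be the Taylor polynomial of degree $d$ of this function at $y=0$. Its norm is $\gtrsim|x|^{-d}|D'|$, while the remainder is $O(|x|^{-d-1}|D'|)$ in $C^1(B_2)$.

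The rotations of $\e_1\odot\e_2$ span $\bS$, so five of them form a basis. Attach to each of the five a finite subset of $B_1$ on which no nonzero polynomial of degree at most $d$ vanishes identically, and take these subsets disjoint. This defines the pairs $(y_j,O_j)$. Then $\max_j|Q_j:\Pi(y_j)|$ is a norm on the $\bS$-valued polynomials of degree at most $d$. For $L$ large the remainder is negligible, and both inequalities follow.
\end{proof}

Add a second cluster by setting $y_{j+j_0}=y_j+4L\e_1$ and $O_{j+j_0}=O_j$. Fix $r_0$ so that the $2j_0$ balls $B_{r_0}(y_j)$ are disjoint. With $z$ from Proposition \ref{packet}, define
\[
z_0(x,t)=\sum_{j=1}^{2j_0}O_j\,z\big(O_j^T(x-y_j),t\big).
\]
Define $b_0$ and the tensor $E_0$ from $b$ and $E$ by the same rigid motions. The supports are disjoint, so $(b_0,z_0,E_0)$ satisfies \eqref{approx}, \eqref{bsize} and \eqref{poly}. Let $U_j$ be the closed ball with center $x_j=y_j+O_j\e_1/\gamma$ and radius $1/\lambda$.

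For the rest of this section time is a parameter. We call a smooth field $\Theta$, depending on this parameter, \emph{tame} if it is supported in $\{|x|\le\lambda^4\}$ and
\[
\|\omega\Theta\|_{H^k}\lesssim\lambda^{N_k}\quad\text{for every }k .
\]
\emph{The exponents $N_k$, and all exponents denoted by $N$ below, are required to be independent of $J$.} Implicit constants, and the required smallness of $|t|$, may depend on $J$. We have $|\nabla^k\omega^{\pm1}|\lesssim\omega^{\pm1}$. So tameness is preserved by differentiation, and by multiplication by a function that is bounded on the support, with each of its derivatives, by such powers of $\lambda$. By \eqref{poly}, the fields $b_0$, $z_0$ and their time derivatives are tame.

For divergence-free fields $v,v'$ define the commutator
\[
\{v,v'\}=v\odot\cD(v'\odot z_0)-v'\odot\cD(v\odot z_0).
\]

\begin{proposition}\label{bracket}
There is a fixed integer $I$ such that, for every tame $\bS$-valued $\Theta$, there are tame real divergence-free fields $v_1,\dots,v_{2I}$ with
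\[
\Big\|\omega\Big(\Theta-\sum_{i=1}^I\{v_{2i-1},v_{2i}\}\Big)\Big\|\lesssim\lambda^{-1}.
\]
The exponents for the $v_i$ depend only on those for $\Theta$. The constants depend on $\Theta$ only through its tame bounds.
\end{proposition}

\begin{proof}
We split $\Theta$ into a bounded number of tame pieces and treat each one separately.

\textit{Step 1. Stresses supported in one ball $U_j$.} Rotate the coordinates so that $O_j=\mathrm{Id}$. Choose five unit vectors $\e\ne\pm\e_2$ such that the matrices $\e\odot\e$ form a basis of $\bS$. For each one choose a unit vector $\bk\perp\e$ with $\bk\cdot\e_2\ne0$. By \eqref{local}, $|\bk\cdot z_0|\gtrsim1$ on $U_j$. It therefore suffices to treat
\[
\Theta=g\,(\bk\cdot z_0)\,\e\odot\e,
\]
with $g$ real, tame and supported in $U_j$.

For $\kappa\ge1$ and a tame function $\phi$, consider the divergence-free fields
\[
W_\pm[\phi]=\pm\frac1{i\kappa}\nabla\times\big(\phi\,e^{\pm i\kappa\bk\cdot x}\,\e\times\bk\big)=e^{\pm i\kappa\bk\cdot x}\Big(\phi\,\e\pm\frac1{i\kappa}\nabla\phi\times(\e\times\bk)\Big).
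\]
Uniformly in $\kappa$,
\[
z_0\cdot\nabla W_\pm[\phi]+W_\pm[\phi]\cdot\nabla z_0=\pm i\kappa\,W_\pm[(\bk\cdot z_0)\phi]+O_{L^2}(\lambda^N).
\]
The projector $\P$ fixes the first term on the right. Hence
\[
\cD(W_\pm[\phi]\odot z_0)=\pm i\kappa\,(\bk\cdot z_0)\,\phi\,e^{\pm i\kappa\bk\cdot x}\,\e+O_{L^2}(\lambda^N).
\]
Fix $\psi\in C_c^\infty$ equal to $1$ on $B_{10L}$, and extend the commutator bilinearly to complex fields. Increasing $N$, we get
\[
\{W_-[\psi],W_+[g]\}=2i\kappa\,\Theta+O_{L^2}(\lambda^N).
\]
All terms are supported in a fixed ball, on which $\omega\lesssim1$. Take imaginary parts, divide by $2\kappa$, and choose $\kappa=\lambda^{N+1}$. This approximates $\Theta$ by two commutators of tame real fields, with error $O(\lambda^{-1})$.

\textit{Step 2. Potential flows.} Choose $\varphi\in C_c^\infty(B_1)$ with $\int\varphi\sin X_3\,dX=1$, and let $K=(\p_3\varphi,0,-\p_1\varphi)$. Then $\nabla\cdot K=0$ and $\int K\cos X_3\,dX=\e_1$. For $j\le j_0$ put
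\[
K_j(x)=\lambda^3O_jK\big(\lambda O_j^T(x-x_j)\big),\qquad T_j=K_j\odot z_0 .
\]
These fields are tame and supported in $U_j$. By \eqref{local}, $\|T_j\|_1\lesssim1$ and $\int T_j\to Q_j$. For $|x|\ge L$ only the pressure contributes to $\cD T_j$:
\[
\cD T_j=\nabla\pi_j,\qquad\pi_j(x)=\int\nabla^2\Gamma(x-y):T_j(y)\,dy .
\]
In this region $\pi_j$ is harmonic, so $V_j=(\nabla\pi_j,\nabla^2\pi_j)$ takes values in $\R^3\times\bS$. Each derivative of $V_j$ is bounded there, uniformly in time. Since $U_j$ shrinks to $y_j$,
\[
D\cdot V_j(x)=\int\Psi_D(x-y):T_j(y)\,dy=Q_j:\Psi_D(x-y_j)+o(1)\|\Psi_D(x-\cdot)\|_{C^1(B_2)},
\]
uniformly in $D$ and $|x|\ge L$. By Lemma \ref{points}, the operator $\mathcal G(x)=\sum_{j\le j_0}V_j\otimes V_j$ on $\R^3\times\bS$ satisfies $\mathcal G(x)\gtrsim|x|^{-2d-10}\,\mathrm{Id}$.

Given $A\in\bS$, put $\sigma_j=V_j\cdot\mathcal G^{-1}(0,A)$. Then $\sigma_j$ and each of its derivatives are bounded by fixed powers of $|x|$, and
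\begin{equation}\label{jets}
\sum_j\sigma_j\nabla\pi_j=0,\qquad\sum_j\sigma_j\nabla^2\pi_j=A\qquad(|x|\ge L).
\end{equation}

\textit{Step 3. Stresses supported in $\{|x|>L\}$.} The matrices $A\Omega-\Omega A$, with $A\in\bS$ and $\Omega$ antisymmetric, span $\bS$. Indeed, $A=\operatorname{diag}(1,-1,0)$ and $\Omega=\e_1\otimes\e_2-\e_2\otimes\e_1$ give $2\,\e_1\odot\e_2$, and we may rotate. So it suffices to treat $\Theta=g\,(A\Omega-\Omega A)$, with $g$ tame and supported in $\{|x|>L\}$.

The fields $k_j=\Omega\nabla(g\sigma_j)$ are tame and divergence-free. By \eqref{jets} and the product rule, $\sum_j\nabla(g\sigma_j)\otimes\nabla\pi_j=-gA$. Hence $\sum_jk_j\otimes\nabla\pi_j=-g\,\Omega A$, which has trace zero. Adding the transpose gives
\[
\Theta=\sum_jk_j\odot\cD(K_j\odot z_0)=\sum_j\{k_j,K_j\}+\sum_jK_j\odot\cD(k_j\odot z_0).
\]
The $j$th term of the last sum is tame and supported in $U_j$, so Step 1 applies to it.

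Using the second cluster, the same argument treats stresses supported in $\{|x-4L\e_1|>L\}$. A fixed partition of unity splits any $\Theta$ into two pieces of these two kinds.
\end{proof}

\section{Proof of the Main Results}\label{pf}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $Y$ be as in Proposition \ref{weight}, and put $g=\p_tY+\Lambda^2Y$. Then $Y\in L^2(0,T;H^1)\cap C([0,T];\mathcal S')$ and
\[
\|g\|\le\beta(t)\|Y\|_{H^1},\qquad\beta=C(1+\|b\|_\infty).
\]
Let $\mathcal K(t)=\int_0^t\beta^2$. For a suitable $C_n$, condition \eqref{cond} gives $e^{\mathcal K}\in L^1(0,T)$.

\textit{Regularity.} For $T'<T$ we have $g\in L^1(0,T';L^2)$, so $Y\in C([0,T);L^2)$. Write $g=\mathcal B(t)Y$, where $\mathcal B(t)Z=\|Y\|_{H^1}^{-2}\langle Z,Y\rangle_{H^1}\,g$, and $\mathcal B(t)=0$ if $Y(t)=0$. This operator has norm at most $\beta(t)$ from $H^1$ to $L^2$. Suppose that $Y(t_1)\in H^1$ and $\|\beta\|_{L^2(t_1,t_2)}<1$. By the energy estimates for the heat equation, the map
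\[
Z\mapsto e^{-(t-t_1)\Lambda^2}Y(t_1)+\int_{t_1}^te^{-(t-\tau)\Lambda^2}\mathcal B(\tau)Z(\tau)\,d\tau
\]
is a contraction in both $L^2(t_1,t_2;H^1)$ and $C([t_1,t_2];H^1)$. Its fixed point is $Y$. Almost every $t_1$ is admissible, and we can iterate, so $Y\in C((0,T);H^1)$. It follows that $g$, $\p_tY$ and $\Lambda^2Y$ lie in $L^2_{\rm loc}((0,T);L^2)$. In particular,
\begin{equation}\label{fw}
\frac d{dt}\|Y\|^2+\|Y\|_{H^1}^2\le\beta^2\|Y\|^2,\qquad\frac d{dt}\|Y\|_{H^1}^2\le\tfrac12\beta^2\|Y\|_{H^1}^2 .
\end{equation}

\textit{Uniqueness.} Where $Y\ne0$, set $\nu=\|Y\|_{H^1}^2/\|Y\|^2$ and $\ell=\log\|Y\|$. Then
\[
\tfrac12\nu'\|Y\|^2=-\|(\Lambda^2-\nu)Y\|^2+\langle g,(\Lambda^2-\nu)Y\rangle\le\tfrac14\|g\|^2 .
\]
Together with $\ell'=-\nu+\langle g,Y\rangle/\|Y\|^2$, this gives
\begin{equation}\label{dq}
\nu'\le\tfrac12\beta^2\nu,\qquad|\ell'+\nu|\le\beta\sqrt\nu .
\end{equation}
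Suppose that $Y(t_1)\ne0$ for some $t_1\in(0,T)$. After $t_1$, and as long as $Y\ne0$, we have $\nu\le\nu(t_1)e^{\mathcal K/2}$. Therefore
\[
\nu+\beta\sqrt\nu\le C(t_1)\big(e^{\mathcal K}+\beta^2e^{-\mathcal K/2}\big)\in L^1(0,T).
\]
Thus $\|Y\|$ stays between two positive constants on $[t_1,T)$, and $\|g\|\le\beta\sqrt\nu\,\|Y\|$ is integrable there. So $Y$ is continuous in $L^2$ up to $T$, and $Y(T)\ne0$. Hence $w(T)=0$ implies $w\equiv0$, and then $\nabla p_1=\nabla p_2$.

\textit{Stability.} Suppose that $\mathcal K_T=\mathcal K(T)<\infty$ and $Y\not\equiv0$. By \eqref{fw} and the preceding argument, $Y$ vanishes at no time in $[0,T]$. By \eqref{dq}, $\frac12(\nu-\beta^2)\le-\ell'\le\frac12(3\nu+\beta^2)$, and $\nu e^{-\mathcal K/2}$ is nonincreasing. Hence
\[
\ell(0)-\ell(t)+\tfrac12\mathcal K_T\ge\tfrac t2e^{-\mathcal K_T/2}\nu(t),\qquad\ell(t)-\ell(T)-\tfrac12\mathcal K_T\le\tfrac32(T-t)e^{\mathcal K_T/2}\nu(t).
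\]
Eliminating $\nu(t)$, we obtain
\[
\|Y(t)\|\le e^{\mathcal K_T/2}\|Y(0)\|^{1-\theta}\|Y(T)\|^\theta,\qquad\theta=\frac t{t+3e^{\mathcal K_T}(T-t)} .
\]
By \eqref{fw}, $\|Y(t)\|_{H^1}\lesssim t^{-1/2}e^{\mathcal K_T}\|Y(t/2)\|$. Applying the last display at time $t/2$ gives \eqref{holder} with $\|\rho\,\cdot\|$ in place of the $L^2_\ul$ norm. The constants are the same for every translate of $\rho$, and $\sup_{x_0}\|\rho(\cdot-x_0)w\|\approx\|w\|_{L^2_\ul}$. This proves \eqref{holder}.
\end{proof}

We turn to Theorem \ref{main2}, and work on an interval $[t_*,0)$. We first choose a large integer $M$, then set $J=10M+2$, and finally choose $t_*$ close to $0$. Take $b_0,z_0,E_0$ from Section \ref{com}, and put
\[
\eta(t)=\lambda(t)^{-10M},\qquad\cM R=\p_tR-\Delta R-\mu R+b_0\odot\cD R .
\]
By \eqref{approx}, we may assume that $\|\omega E_0\|\le\eta$.

We look for a smooth divergence-free field $c$, compactly supported in space on compact time intervals, for which the solution of
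\begin{equation}\label{Req}
\cM R+c\odot\cD R=-c\odot z_0-E_0,\qquad R(t_*)=0,
\end{equation}
stays bounded. For any such $c$, the lower order terms in \eqref{Req} map $H^{k+1}$ to $H^k$. So there is a unique smooth $\bS$-valued solution, lying in every $H^k$. Since $(\p_t-\Delta-\mu)R$ is smooth and compactly supported in space, $R$ and its derivatives have Gaussian decay. Thus Lemma \ref{energy} applies.

The next lemma supplies one pulse.

\begin{lemma}\label{pulse}
One can choose $M$ and $t_*$ so that the following holds. Let $c$ and $R$ be given on $[t_*,t_0]$, where $t_0<0$. Suppose that $c=0$ and $\|\omega R\|<\eta$ on some interval $(t',t_0)$, and that $\|\omega R\|=\eta$ at $t_0$. Put
\[
\lambda=\lambda(t_0),\qquad h=\lambda^{-M},\qquad t_1=t_0+h^2<0 .
\]
Then $c$ can be continued by a smooth divergence-free field, compactly supported in $\{|x|\le\lambda^4\}\times(t_0,t_1)$, so that
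\[
\|\omega c\|_{H^4}+\|\p_tc\|_{6/5}\le\lambda^{-1}\quad\text{and}\quad\|\omega R\|\le1\quad\text{on }[t_0,t_1],
\]
and $\|\omega R\|<\eta$ at $t_1$.
\end{lemma}

\begin{proof}
\textit{Step 1. The error is nearly tame.} At $t_0$,
\[
\frac d{dt}\|\omega R\|^2\ge\frac d{dt}\eta^2=-40Ms\delta^2\eta^2\ge-\lambda^2\eta^2 .
\]
Also $\mu+\|\omega b_0\|_\infty^2\lesssim\lambda^2$. By Lemma \ref{energy}, the field $S=h^{-10}(\omega R)(t_0)$ therefore satisfies
\[
\|S\|=1,\qquad\|\nabla S\|+\|\langle x\rangle^{1/2}S\|\lesssim\lambda .
\]
Let $S'$ be the mollification of $S$ at scale $\lambda^{-2}$, and let $\Theta=\omega(t_0)^{-1}\chi(|x|/\lambda^3)S'$. Then $\Theta$ is tame with $N_k=2k$. Moreover, at $t_0$,
\begin{equation}\label{start}
\|\omega(R-h^{10}\Theta)\|\le h^{10}\big(\|S-S'\|+\|S\|_{L^2(|x|\ge\lambda^3)}\big)\lesssim\lambda^{-1/2}h^{10}.
\end{equation}
Let $v_1,\dots,v_{2I}$ be given by Proposition \ref{bracket} for $\Theta$ at time $t_0$. Put $H_i(t)=v_i\odot z_0(t)$.

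\textit{Step 2. The pulse.} Fix $\alpha_1,\dots,\alpha_{2I}\in C_c^\infty(0,1)$ such that different pairs $(\alpha_{2i-1},\alpha_{2i})$ have disjoint supports and $\int\alpha_{2i-1}'''\alpha_{2i}''=-1$. For instance, $\alpha_{2i}$ can be a multiple of $\alpha_{2i-1}'$. Define
\[
a_i(t)=h^9\alpha_i\Big(\frac{t-t_0}{h^2}\Big),\qquad c=\sum_ia_i'''\,v_i .
\]
Then $|a_i^{(l)}|\lesssim h^{9-2l}$. Since the $v_i$ are tame, $\|\omega c\|_{H^4}+\|\p_tc\|_{6/5}\lesssim\lambda^Nh$. This gives the required bound on $c$ if $M\ge N+2$. The matrix $\int\alpha_i'''\alpha_j''$ is antisymmetric, so
\begin{equation}\label{net}
\sum_{i,j}\Big(\int_{t_0}^{t_1}a_i'''a_j''\Big)\,v_i\odot\cD H_j(t_0)=-h^{10}\sum_{i=1}^I\{v_{2i-1},v_{2i}\}.
\end{equation}

\textit{Step 3. The response.} On $[t_0,t_1]$ define
\begin{align*}
R_1&=-\sum_i\big(a_i''H_i-a_i'\,\cM H_i+a_i\,\cM^2H_i\big),\\
R_2&=h^{10}\Theta+\sum_{i,j}\Big(\int_{t_0}^ta_i'''a_j''\Big)\,v_i\odot\cD H_j(t_0).
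\end{align*}
If $v$ and $H$ are tame, so is $v\odot\cD H$: put the weight on $v$, and use $\cD:H^{k+1}\to H^k$. By \eqref{slow} and \eqref{poly}, the fields $\p_tH_i$ and $\cM^lH_i$, $l\le3$, are thus tame, uniformly on $[t_0,t_1]$. Note also that $\omega(t)\le\omega(t_0)$.

Write $\mathcal O(h^l)$ for a field $H$ with $\|\omega H\|\lesssim\lambda^Nh^l$ on $[t_0,t_1]$. Only finitely many tame bounds are used, so one exponent $N$, independent of $M$ and $J$, serves throughout this proof. We fix $M\ge N+2$.

Since $\cM(aH)=a'H+a\cM H$ for a function $a(t)$, the sum $\cM R_1$ telescopes:
\[
\cM R_1=-c\odot z_0-\sum_ia_i\,\cM^3H_i=-c\odot z_0+\mathcal O(h^9).
\]
Next, $|a_i'''a_j''|\lesssim h^8$, $|a_i'''|(|a_j'|+|a_j|)\lesssim h^{10}$ and $t-t_0\le h^2$. Hence
\[
c\odot\cD R_1=-\p_tR_2+\mathcal O(h^{10}).
\]
Finally, $h^{-10}R_2$ is tame, so
\[
\cM R_2+c\odot\cD R_2=\p_tR_2+\mathcal O(h^{10}).
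\]
Subtracting these three identities from \eqref{Req}, we find that $\tilde R=R-R_1-R_2$ satisfies
\[
\cM\tilde R+c\odot\cD\tilde R=\mathcal O(h^9).
\]
Apply Lemma \ref{energy} with $b=b_0+c$. The interval has length $h^2\le\lambda^{-2}$, so Gronwall's inequality and \eqref{start} give
\[
\|\omega\tilde R\|\lesssim\lambda^{-1/2}h^{10}+\lambda^Nh^{11}\lesssim\lambda^{-1/2}h^{10}\quad\text{on }[t_0,t_1].
\]
As $R_1+R_2=\mathcal O(h^5)$, we get $\|\omega R\|\le1$ on this interval.

At $t_1$ we have $R_1=0$. By \eqref{net} and Proposition \ref{bracket}, we also have $\|\omega R_2\|\lesssim\lambda^{-1}h^{10}$ there. Hence $\|\omega R\|\lesssim\lambda^{-1/2}h^{10}$ at $t_1$. On the other hand, $\eta(t_1)/h^{10}\to1$ by \eqref{slow}. None of the constants depends on $t_*$, $t_0$ or the earlier values of $c$. The lemma follows once $t_*$ is close enough to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
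Solve \eqref{Req} with $c=0$ until the first time at which $\|\omega R\|=\eta$, if there is one. Apply Lemma \ref{pulse}, continue with $c=0$ until equality occurs again, and repeat. A pulse starting at $t_0$ lasts $\lambda(t_0)^{-2M}$, so each compact subinterval of $[t_*,0)$ meets only finitely many pulses. We obtain smooth $c$ and $R$ on $[t_*,0)$ with
\begin{equation}\label{final}
\|R\|\le1,\qquad\|c\|_{H^4}+\|\p_tc\|_{6/5}\lesssim\lambda^{-1}.
\end{equation}

Define
\[
b=b_0+c,\qquad w=e^{-\Phi}(z_0+\cD R),\qquad\Phi(t)=\int_{t_*}^t\mu .
\]
Applying $\cD$ to \eqref{Req} and adding \eqref{approx} shows that $b$ and $w$ satisfy \eqref{lin} exactly. Moreover $w(t_*)=z_0(t_*)\ne0$.

We claim that $w\to0$ in $H^2$. By \eqref{slow}, $\Phi\ge(1-o(1))\lambda$. So \eqref{poly} and \eqref{final} give $\|w\|_{H^{-1}}\lesssim e^{-\lambda/2}$. We also have $\|b\|_{C^2}\lesssim\lambda^3$. Hence $\|\cD(b\odot w)\|_{H^{k-1}}\lesssim\lambda^3\|w\|_{H^k}$ for $k=0,1,2$, and
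\[
\frac d{dt}\|w\|_{H^k}^2+\|w\|_{H^{k+1}}^2\le C\lambda^6\|w\|_{H^k}^2,\qquad k=-1,0,1,2 .
\]
Using these inequalities in turn on $[t-\lambda^{-6},t]$, where $\lambda=\lambda(t)$, we get
\[
\|w(t)\|_{H^2}\lesssim\lambda^9\|w(t-\lambda^{-6})\|_{H^{-1}}\to0 .
\]

Let $u_1=b+w/2$ and $u_2=b-w/2$, and define $F$ by \eqref{force}. These fields are smooth on $[t_*,0)$ with values in every $H^k$, and they solve \eqref{ns}. Recall that $\|\nabla(-\Delta)^{-1}\p_tb\|\lesssim\|\p_tb\|_{6/5}$. By \eqref{bsize} and \eqref{final},
\[
\|u_i\|_\infty\lesssim s^3|t|^{-1/2},\qquad\|\nabla u_i\|+\|F\|\lesssim s^C|t|^{-1/4},\qquad\|u_i\|_q\to0\quad(2\le q<\infty).
\]
Set $u_1(0)=u_2(0)=0$. The Duhamel formula and the energy equality hold for $t<0$, and these bounds extend them to $t=0$. Since $w(t_*)\ne0$, Theorem \ref{main1} on $[t_*,t]$ shows that $w(t)\ne0$ for every $t<0$. A translation in time and the Navier--Stokes scaling carry $[t_*,0]$ to $[0,T]$, and (i)--(iv) follow.
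\end{proof}

\end{document}
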